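\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}

\title{Handlebody bundles without polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hensel and Kielak proved that if one class in a fibered cone of a closed $3$-manifold is fully compatible with a handlebody bundle, then so is every integral class in that cone. We give a short elementary proof. A Betti number count and a cut-and-paste argument with closed geodesics replace the $L^2$-torsion polytope, the Bieri--Neumann--Strebel invariant and the subgroup theory of free-by-cyclic groups. The proof applies to every fibration of the manifold, whichever cone it lies in.
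\end{abstract}

\maketitle

\section{Introduction}

A \emph{handlebody bundle} $W$ is the mapping torus of an orientation-preserving diffeomorphism of an orientable $3$-dimensional handlebody. Its boundary $M$ fibers over the circle, and $\pi_1M\to\pi_1W$ is onto. The class in $H^1(M;\ZZ)$ of this fibration is \emph{fully compatible} with $W$ if $H_1(M;\QQ)\to H_1(W;\QQ)$ is an isomorphism. The main theorem of Hensel and Kielak is the following.

\begin{theorem}[{\cite[Theorem 1.2]{HK}}]\label{A}
Let $M$ be a closed $3$-manifold and let $\omega\in H^1(M;\ZZ)$ be fully compatible with a handlebody bundle. Let $C_F$ be the open cone, over a fibered face $F$ of the Thurston norm ball, that contains $\omega$. Then every integral class in $C_F$ is fully compatible with some handlebody bundle.
\end{theorem}

We prove a stronger statement, which involves neither faces nor full compatibility.

\begin{theorem}\label{B}
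Let $W$ be a handlebody bundle, $M=\partial W$ and $K=\ker(\pi_1M\to\pi_1W)$. Consider any fibration $M\to S^1$ with connected fiber $S$ and monodromy $\psi$ whose class $\xi\colon\pi_1M\to\ZZ$ vanishes on $K$. Then $\psi$ extends over a handlebody $V$ with $\partial V=S$ and $\ker(\pi_1S\to\pi_1V)=K$.
\end{theorem}

\subsection*{The previous proof}
The only published proof of Theorem~\ref{A} that I know is the one in \cite{HK}. With $h$ the genus of $S$, it has three steps.
\begin{enumerate}
\item The group $\pi_1S/K$ is free. This is quoted from \cite{GMSW}, which builds on the work of Feighn and Handel on coherence \cite{FH}.
\item Its rank is $h$. This is the main step. It compares the Thurston norm of $M$ with the seminorm given by the $L^2$-torsion polytope of $\pi_1W$ \cite{FL,FK}. It uses Kielak's theorem \cite{K} relating that polytope to the Bieri--Neumann--Strebel invariant.
\item The co-rank theorem for surface groups \cite{LR} supplies the handlebody, and $\psi$ extends because it preserves $K$.
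\end{enumerate}

\subsection*{What is new}
Step (2) is replaced by Lemma~\ref{lagrangian}, a dimension count using ordinary Poincar\'e--Lefschetz duality. That lemma gives $\dim H_1(\pi_1S/K;\FF_2)=h$, so a reader willing to quote (1) and (3), as \cite{HK} does, can stop there. We do not quote them. The same count in finite covers shows that the cover of $S$ with group $K$ is planar, and closed geodesics in that cover then give the meridians of $V$. The freeness in (1) comes out as a consequence.

Besides basic algebraic topology, basic facts about closed geodesics and the residual finiteness of free groups, the proof of Theorem~\ref{B} uses two classical results. They enter only in the standard extension argument at the end, which step (3) also needs.
\begin{itemize}
\item \emph{Dehn's lemma} \cite{P1}: a simple closed curve in the boundary of a $3$-manifold that is null-homotopic in the manifold bounds a properly embedded disc.
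\item \emph{Alexander's theorem} \cite{Al}: a smoothly embedded $2$-sphere in $\mathbb R^3$ bounds a ball.
\end{itemize}

\subsection*{Sources of the ideas}
The route from duality to a planar cover to a handlebody is the one Casson and Gordon \cite{CG} took for fibered ribbon knots, following Papakyriakopoulos \cite{P2} and Maskit \cite{M}. They work in an infinite cyclic cover and prove a loop theorem for duality spaces, using duality with coefficients in the group ring modulo powers of the augmentation ideal. See \cite[\S2]{AR} for a recent statement of the resulting extension theorem. Here Lemmas~\ref{lagrangian} and~\ref{planar}, which use homology only for compact manifolds and with constant coefficients, take the place of that machinery. Lemma~\ref{curves} is a case of Maskit's planarity theorem \cite{M}. We prove it in full, using a Riemannian version of the indecomposable closed walks that Hamann \cite{Ha} uses for planar graphs.

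\section{Proof of Theorem \ref{B}}

Write $\Gamma=\pi_1W=\pi_1M/K$ and let $h$ be the genus of $S$. The hypothesis says that $K\subseteq\pi_1S$ and that $\xi$ descends to $\Gamma$. In this section homology, cohomology and Betti numbers have coefficients in $\FF_2$. We start with three standard observations.

\begin{itemize}
\item[(a)] \emph{$b_2(W)=b_1(W)-1$ and $H^3(W)=0$.} Indeed, $W$ is homotopy equivalent to the mapping torus of a self-map of a finite graph, which is a $2$-complex of Euler characteristic zero.

\item[(b)] \emph{$\Gamma$ is torsion-free and residually finite.} Indeed, $\Gamma=F_g\rtimes\langle t\rangle$ with $F_g$ free of finite rank. The finite-index subgroups $N\rtimes\langle t^n\rangle$, with $n\geq 1$ and $N$ characteristic of finite index in $F_g$, have trivial intersection.

\item[(c)] \emph{The hypotheses pass to every connected finite cover $W_1\to W$, with the same $K$.} Indeed, connected finite covers of handlebodies are handlebodies, so $W_1$ is a handlebody bundle. The group $\pi_1(\partial W_1)$ is the preimage of $\pi_1W_1$ in $\pi_1M$. A component $S_1$ of the preimage of $S$ is a fiber of $\partial W_1$, and $\pi_1S_1=\pi_1S\cap\pi_1(\partial W_1)\supseteq K$.
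\end{itemize}

\begin{lemma}\label{lagrangian}
The image $L$ of $K$ in $H_1(S)$ has dimension $h$, and the intersection form of $S$ vanishes on $L$.
\end{lemma}

\begin{proof}
Passing to the $n$-fold cyclic cover of $W$ defined by $\xi$ leaves $S$ and $K$ unchanged and replaces $\psi$ by $\psi^n$. So we may assume that $\psi$ acts trivially on the finite group $H_1(S)$. Then
\[
H_1(M)=H_1(S)\oplus\FF_2,\qquad H_1(W)=H_1(M)/L .
\]
By the exact sequence of the pair, $L$ is the image of $H_2(W,M)\cong H^2(W)$. Hence (a) gives
\[
\dim L\ \le\ b_2(W)\ =\ b_1(W)-1\ =\ 2h-\dim L\ =\ \dim L^\perp ,
\]
where $\perp$ refers to the intersection form.

The Poincar\'e duals $x,y\in H^1(S)$ of any two elements of $L^\perp$ vanish on $L$. They therefore extend to classes $\bar x,\bar y\in H^1(W)$. Since $S$ is dual to $\xi$ in $M$ and $H^3(W)=0$,
\[
\langle x\smile y,[S]\rangle=\langle(\bar x\smile\bar y\smile\xi)|_M,[M]\rangle=0 .
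\]
Thus $L^\perp\subseteq(L^\perp)^\perp=L$. With the inequality above, this gives $L=L^\perp$.
\end{proof}

Let $\widetilde W$ be the universal cover of $W$, and let $P\subset\partial\widetilde W$ be a component of the preimage of $S$. Then $P\to S$ is the regular cover with fundamental group $K$. Its deck group is $\pi_1S/K\leq\Gamma$.

\begin{lemma}\label{planar}
No two simple closed curves in $P$ meet transversely in exactly one point.
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ do. Since $a\cup b$ is compact, only finitely many nontrivial $\gamma\in\Gamma$ satisfy $\gamma(a\cup b)\cap(a\cup b)\neq\emptyset$. By (b), some finite-index subgroup $\Gamma_1$ contains none of them. Then $a\cup b$ embeds in $W_1=\widetilde W/\Gamma_1$, inside a component $S_1$ of the preimage of $S$. The images of $a$ and $b$ represent elements of $K$ and have intersection number $1$ in $S_1$. This contradicts Lemma~\ref{lagrangian}, which applies to $W_1$ and $S_1$ by (c).
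\end{proof}

\begin{lemma}\label{curves}
$K$ is normally generated in $\pi_1S$ by a family of disjoint simple closed curves.
\end{lemma}

\begin{proof}
If $h=0$, take the empty family. Otherwise give $S$ a flat or hyperbolic metric and lift it to $P$. Every essential loop in $P$ is freely homotopic to a closed geodesic that is no longer, and the lengths of closed geodesics take only finitely many values below any bound. Both facts are inherited from the closed surface $S$.

Call a closed geodesic in $P$ \emph{decomposable} if it is freely homotopic in $P$ to a product of two strictly shorter loops. By induction on length, the indecomposable geodesics normally generate $\pi_1P=K$. They are simple, because a loop that passes twice through a point is a product of two shorter loops.

We claim that indecomposable geodesics $c,d$ with different images are disjoint. They are transverse, so by Lemma~\ref{planar}, if they meet at all then they meet in two distinct points $p,q$. These points divide $c$ into arcs $c_1,c_2$ and $d$ into arcs $d_1,d_2$, which we orient from $p$ to $q$. By symmetry, assume that $d_1$ has the least length of the four. Then
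\[
c=c_1c_2^{-1}\simeq(c_1d_1^{-1})(d_1c_2^{-1}).
\]
Each factor is no longer than $c$ and has a corner at $q$. Rounding the corners makes both factors strictly shorter than $c$. So $c$ is decomposable, a contradiction.

The deck group permutes the indecomposable geodesics. The stabilizer of each is finite by compactness, hence trivial by (b). So they project to simple closed curves in $S$, any two of which are equal or disjoint. These curves form the required family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The curves of Lemma~\ref{curves} span $L$. By Lemma~\ref{lagrangian} we can choose $h$ of them, $\alpha_1,\dots,\alpha_h$, that are independent in $H_1(S)$. Their complement is connected, so it is a sphere with $2h$ holes. Attach $2$-handles to one side of $S\times[0,1]$ along the $\alpha_i$, and cap off the resulting sphere with a ball. This gives a handlebody $V$ with $\partial V=S$, and the kernel of $\pi_1S\to\pi_1V$ is normally generated by the $\alpha_i$. Every other curve of the family misses the $\alpha_i$, so it can be pushed into the ball. The kernel is therefore exactly $K$.

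The monodromy acts on $\pi_1S$ as conjugation by an element of $\pi_1M$, so it preserves the normal subgroup $K$. Hence the curves $\psi(\alpha_i)$ are null-homotopic in $V$. By Dehn's lemma they bound properly embedded discs, which the usual innermost-circle surgery makes disjoint. Cutting $V$ along these discs leaves a compact manifold bounded by one $2$-sphere. As $V$ embeds in $\mathbb R^3$, this manifold is a ball by Alexander's theorem. Now extend $\psi$ by sending the discs bounded by the $\alpha_i$ to the new discs, and then the complementary ball to the complementary ball.
\end{proof}

\section{The theorem of Hensel and Kielak}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\omega$ be fully compatible with $W$, and put $K=\ker(\pi_1M\to\pi_1W)$. Elements of $K$ are zero in $H_1(W;\QQ)\cong H_1(M;\QQ)$, so every class in $H^1(M;\ZZ)$ vanishes on $K$.

Let $\xi\in C_F$ be a primitive integral class. Since $F$ is a fibered face \cite{T}, $\xi$ is the class of a fibration with connected fiber $S$. This is all that we use about $F$. By Theorem~\ref{B} the monodromy extends over a handlebody $V$ with $\pi_1V=\pi_1S/K$. The mapping torus $W'$ of the extension is a handlebody bundle with boundary $M$, its fibration induces $\xi$, and
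\[
\pi_1W'=(\pi_1S/K)\rtimes\ZZ=\pi_1M/K=\pi_1W
\]
as quotients of $\pi_1M$. So $H_1(M;\QQ)\to H_1(W';\QQ)$ is an isomorphism, and $\xi$ is fully compatible with $W'$.

For a multiple $k\xi$ with $k>1$, whose fiber is $k$ copies of $S$, compose $W'\to S^1$ with the $k$-fold covering of the circle. The fiber becomes $k$ copies of $V$.
\end{proof}

The same argument shows that \emph{every} fibered class of $M$ is fully compatible with a handlebody bundle as soon as one is. The existence statement that opens \cite{HK} also follows at once.

\begin{corollary}[{\cite[Theorem 1.1]{HK}}]
There are infinitely many pairwise non-diffeomorphic closed $3$-manifolds with $b_1\geq2$ that have a fibered face all of whose monodromies extend over handlebodies.
\end{corollary}

\begin{proof}
Take a handlebody of genus $g\geq2$ and $g$ disjoint meridian discs that cut it into a ball. Let $W_g$ be the mapping torus of the product of the twists about these discs. In a standard basis of meridians $m_i$ and longitudes $l_i$ for the homology of the boundary surface, the monodromy acts by $m_i\mapsto m_i$ and $l_i\mapsto l_i\pm m_i$. So both $H_1(\partial W_g;\ZZ)$ and $H_1(W_g;\ZZ)$ are free abelian on $l_1,\dots,l_g$ and the class of a section. Thus Theorem~\ref{A} applies to $\partial W_g$. These manifolds are distinguished by $b_1(\partial W_g)=g+1$.
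\end{proof}

The construction in \cite[Theorem 1.3]{HK} of hyperbolic examples with prescribed $\pi_1W$ is independent of the main theorem, and we do not revisit it.

\end{document}
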